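\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}_x}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vphi}{\boldsymbol{\varphi}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\en}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{A short proof of strong convergence for consistent approximations of the complete Euler system}
\author{Claude}
\date{Autonomous unpublished manuscript}
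\maketitle

\begin{abstract}
Chaudhuri proved that a consistent approximation of the complete Euler system in $\R^d$ converges strongly whenever its limit is a weak solution. We derive this theorem from one test function in the momentum equation and the inequalities of Fatou and Jensen. The proof needs no defect measures, no Liouville theorem, no continuity equation and no convergence of the initial data. The stronger convergence under the minimum principle for entropy follows in a few lines.
\end{abstract}

\section{Introduction}

Let $d=2,3$, $0<T<\infty$ and $Q=(0,T)\times\R^d$. The complete Euler system for a gas with density $\varrho$, momentum $\vm=\varrho\vu$ and total entropy $S=\varrho s$ is made up of the following relations.
\begin{itemize}
\item \textbf{Balance of mass, momentum and energy:}
\begin{gather*}
\partial_t\varrho+\Div\vm=0,\qquad
\partial_t\vm+\Div\Big(\frac{\vm\otimes\vm}{\varrho}\Big)+\nabla_xp=0,\\
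\partial_t\en+\Div\big((\en+p)\vu\big)=0,\qquad
\en=\frac{|\vm|^2}{2\varrho}+c_vp.
\end{gather*}
\item \textbf{Equation of state:} with $\gamma>1$, $c_v=1/(\gamma-1)$ and temperature $\vartheta$,
\begin{equation}\label{eos}
s=c_v\log\vartheta-\log\varrho,\qquad
p=\varrho\vartheta=\varrho^\gamma\exp\Big(\frac{S}{c_v\varrho}\Big).
\end{equation}
\item \textbf{Entropy inequality:} $\partial_tS+\Div(S\vu)\geq0$.
\item \textbf{Far field condition:} as $|x|\to\infty$, the state approaches a constant $U_\infty=(\varrho_\infty,\vm_\infty,S_\infty)$ with $\varrho_\infty>0$.
\end{itemize}

Convex integration yields many oscillatory weak solutions of this system, see Feireisl, Klingenberg, Kreml and Markfelder \cite{FKKM}. One may therefore ask whether a weak solution can be the limit of approximate solutions that keep oscillating. Feireisl and Hofmanov\'a \cite{FH} excluded this for the isentropic system in $\R^d$. They also excluded it for the complete system in a bounded domain, when the limit conserves the energy and the approximate energies asymptotically do not exceed it. Feireisl, Luk\'a\v cov\'a-Medvi\v dov\'a, She and Wang \cite{FLSW} have a related result for numerical solutions that converge strongly near the boundary. The monograph \cite{FLMS} and the survey \cite{F} describe the general theory. Chaudhuri \cite{C} treated the complete system in $\R^d$, with merely bounded initial energies and with no lower bound on the entropy.

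The proof in \cite{C} extends the method of \cite{FH}. It constructs defect measures for the state variables, the energy, the relative energy and the momentum flux, and compares them with each other. The defect of the density is removed by means of the continuity equation and the initial data. The defect of the flux is removed by a Liouville theorem for positive semidefinite, divergence-free measures. A second construction of defect measures covers the case of entropies bounded below.

Our aim is a simpler proof of the results of \cite{C}. It has two ingredients. First, the relative energy $E$ bounds $\varrho\log\varrho$ pointwise, so density and momentum cannot concentrate, whatever equations they satisfy. Second, let $\F$ be the momentum flux. For each compact $K\subset Q$ and each $\eps>0$ there is a compactly supported field $\vphi$ such that
\[
\F:\nabla_x\vphi-\one_K\,\en+\eps E
\]
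is a convex function of the state and is bounded below. The integral of the first term converges by the momentum equation, and that of the last is $O(\eps)$. Lower semicontinuity of the sum thus gives \emph{upper} semicontinuity of the energy in $K$, and strict convexity finishes the proof.

Several ideas are borrowed. Controlling the energy through the momentum flux, tested with a truncated linear field, is due to \cite{FH}. Adding a multiple of the energy to make a flux term convex is the device behind the energy-variational solutions of Eiter and Lasarzik \cite{EL}. The bound on $\varrho\log\varrho$ is an instance of the familiar coercivity of the ballistic free energy, cf.\ \cite{FN}. The last step is the equality case of Jensen's inequality, as in \cite[Lemma 3.1]{FH} and in the spirit of Visintin \cite{V}. Our contribution is to combine these with a slowly varying cut-off so that defect measures are never needed. The only results we quote are textbook facts on integration and Young measures.

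The paper is arranged as follows.
\begin{enumerate}
\item Sections 2 and 3 contain the definitions and the two theorems.
\item Section 4 collects the elementary tools.
\item Sections 5 and 6 prove the theorems.
\item The appendix is not used in the proofs. It justifies two points at which the statements of \cite{C} must be made precise, see Remark \ref{reading}.
\end{enumerate}

\section{Preliminaries}

\subsection{Notation}

We write $y=(t,x)$ and omit Lebesgue measure in integrals over subsets of $Q$. The states $V=(\varrho,\vm,S)\in\R^{d+2}$ of finite energy form the convex set
\[
D=\{\varrho>0\}\cup D_0,\qquad D_0=\{(0,0,S):S\leq0\}.
\]
For $\varrho>0$ the momentum flux and the energy are
\[
\F(V)=\frac{\vm\otimes\vm}{\varrho}+p\,\mathbb{I},\qquad
\en(V)=\frac{|\vm|^2}{2\varrho}+c_vp.
\]
Both are set to zero on $D_0$, and $\en=+\infty$ outside $D$. The relative energy is
\[
E=\en-\ell,\qquad \ell(V)=\en(U_\infty)+\nabla\en(U_\infty)\cdot(V-U_\infty).
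\]
Entropy fluxes are taken to be zero where $\varrho=0$.

\subsection{Weak solutions of the complete Euler system}

\begin{Def}[\cite{C}]
A locally integrable $U=(\varrho,\vm,S)$ with $\varrho\geq0$ is a \emph{weak solution} with initial data $U_0=(\varrho_0,\vm_0,S_0)$ if
\[
\partial_t\varrho+\Div\vm=0,\qquad \partial_t\vm+\Div\F(U)=0,\qquad
\partial_tS+\Div(S\vu)\geq0
\]
in the sense of distributions, the two equations with initial values $\varrho_0$ and $\vm_0$, and if $\int_{\R^d}E(U(t))\dx\leq\int_{\R^d}E(U_0)\dx$ for a.e.\ $t$.
\end{Def}

Of this definition we use only the identity
\begin{equation}\label{mom}
\int_Q\big[\vm\cdot\partial_t\vphi+\F(U):\nabla_x\vphi\big]=0
\qquad\text{for all }\vphi\in C_c^\infty(Q;\R^d).
\end{equation}

\section{Approximate problems and main theorems}

\subsection{The two approximation problems}

A sequence $U_n=(\varrho_n,\vm_n,S_n=\varrho_ns_n)$ with $\varrho_n\geq0$ and initial data $U_{0,n}$ is a \emph{consistent approximation} if, for all scalar $\phi$ and vector-valued $\vphi$ in $C_c^1([0,T)\times\R^d)$,
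\begin{gather}
\int_Q\big[\varrho_n\partial_t\phi+\vm_n\cdot\nabla_x\phi\big]
+\int_{\R^d}\varrho_{0,n}\phi(0)\dx\to0,\label{acont}\\
\int_Q\big[\vm_n\cdot\partial_t\vphi+\F(U_n):\nabla_x\vphi\big]
+\int_{\R^d}\vm_{0,n}\cdot\vphi(0)\dx\to0,\label{amom}\\
\operatorname*{ess\,sup}_{0<t<T}\int_{\R^d}E(U_n(t))\dx
\leq\int_{\R^d}E(U_{0,n})\dx+o(1).\label{aen}
\end{gather}
The two problems of \cite{C} add entropy conditions. For $0\leq\psi\in C_c^1([0,T)\times\R^d)$ put
\[
J_n(\chi,\psi)=\int_Q\chi(s_n)\big[\varrho_n\partial_t\psi+\vm_n\cdot\nabla_x\psi\big]
+\int_{\R^d}\varrho_{0,n}\chi(s_{0,n})\psi(0)\dx.
\]
\begin{itemize}
\item \textbf{First approximation problem:} $J_n(\mathrm{id},\psi)\leq o(1)$ for each $\psi$.
\item \textbf{Second approximation problem:} for each $\psi$,
\begin{equation}\label{renorm}
J_n(\chi,\psi)\leq0\quad\text{if $\chi$ is concave, non-decreasing and bounded above.}
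\end{equation}
\end{itemize}

\subsection{Hypotheses on the data}

In both problems we assume
\begin{equation}\label{data}
\sup_n\int_{\R^d}E(U_{0,n})\dx<\infty.
\end{equation}
In the second problem the initial entropies satisfy $s_{0,n}\geq s_0$ for a constant $s_0$. As in \cite{C}, this and \eqref{renorm} enter only in the form of the \emph{minimum principle for entropy},
\begin{equation}\label{minp}
S_n\geq s_0\varrho_n\quad\text{a.e.\ in }Q.
\end{equation}

\subsection{Main theorems}

Under \eqref{data} the sequence $U_n$ is bounded in $L^1_{\loc}$, see Section \ref{bounds}, so a subsequence generates a Young measure. The next two statements are Theorems 3.3 and 3.4 of \cite{C}.

\begin{Th}[\textbf{First approximation problem}]\label{th1}
Let $\gamma>1$, and let $U_n$ be a consistent approximation that satisfies \eqref{data} and generates a Young measure $\nu$. Suppose that the barycenter $U=(\varrho,\vm,S)$ of $\nu$ is a weak solution and that
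\begin{equation}\label{vac}
S=0\quad\text{a.e.\ on }\{\varrho=0\}.
\end{equation}
Then, for all $1\leq q<\infty$,
\[
\varrho_n\to\varrho,\quad \vm_n\to\vm,\quad \en(U_n)\to\en(U)
\qquad\text{in }L^q(0,T;L^1_{\loc}(\R^d)).
\]
Moreover $S_n\to S$ locally in measure, and $U_n\to U$ a.e.\ in $Q$ along a subsequence.
\end{Th}

\begin{Th}[\textbf{Second approximation problem}]\label{th2}
Let $\gamma>1$, and let $U_n$ be a consistent approximation that satisfies \eqref{data} and \eqref{minp}. Suppose that $U_n$ converges in $\mathcal{D}'(Q)$ to a weak solution $U=(\varrho,\vm,S)$. Then, for all $1\leq q<\infty$,
\begin{align*}
E(U_n)&\to E(U)&&\text{in }L^q(0,T;L^1_{\loc}(\R^d)),\\
(\varrho_n,S_n)&\to(\varrho,S)&&\text{in }L^q(0,T;L^\gamma_{\loc}(\R^d)),\\
\vm_n&\to\vm&&\text{in }L^q(0,T;L^{2\gamma/(\gamma+1)}_{\loc}(\R^d)).
\end{align*}
\end{Th}

\begin{Rem}\label{reading}
Theorem \ref{th1} dispenses with two hypotheses of \cite{C}: the approximate entropy inequality, and the convergence of $\varrho_{0,n}$ to the initial density of $U$. We have also made two points explicit.
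\begin{enumerate}
\item[(a)] The a.e.\ convergence of $S_n$ holds along a subsequence. This is what the proof in \cite{C} gives. For the whole sequence it can fail (Example \ref{ex1}).
\item[(b)] In \cite[Remark 3.1]{C} the minimum principle is presented, without proof, as a reformulation of \eqref{renorm}. In \cite{F} it is part of the definition of a consistent approximation. We list it as a hypothesis. On $\R^d$ it does follow from \eqref{renorm} if no low entropy enters from infinity (Lemma \ref{minlem}). With \eqref{renorm} and $s_{0,n}\geq s_0$ alone, both \eqref{minp} and the conclusion of Theorem \ref{th2} can fail (Example \ref{ex2}).
\end{enumerate}
\end{Rem}

\section{Essential tools}

\subsection{Young measures}

We recall the fundamental theorem on Young measures, see \cite{Bal,B} or \cite[Chapter 8]{FL}. A bounded sequence in $L^1_{\loc}(Q;\R^{d+2})$ has a subsequence $U_n$ that generates a family of probability measures $\nu_y$, with locally integrable first moments and barycenter $U(y)$. For every compact $K\subset Q$ the following holds.
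\begin{itemize}
\item If $g(y,V)$ is measurable in $y$ and continuous in $V$, and $g(\cdot,U_n)$ is equi-integrable on $K$, then
\begin{equation}\label{Y1}
\int_Kg(y,U_n)\to\int_K\langle\nu_y;g(y,\cdot)\rangle.
\end{equation}
\item If $G:K\times\R^{d+2}\to(-\infty,\infty]$ is Borel, bounded below, and convex and lower semicontinuous in $V$, then
\begin{equation}\label{Y2}
\int_KG(y,U)\leq\int_K\langle\nu_y;G(y,\cdot)\rangle
\leq\liminf_{n\to\infty}\int_KG(y,U_n).
\end{equation}
\end{itemize}
The first inequality in \eqref{Y2} is Jensen's and holds pointwise. The second is Fatou's lemma for Young measures.

\subsection{Convexity}

The convexity of the energy is well known, see \cite{BFH}. We include the proof because we need to vary the coefficients.

\begin{Lemma}\label{convex}
Let $A$ be a positive definite quadratic form on $\R^d$ and let $b>0$. Put $\Phi=A(\vm)/\varrho+bp$ for $\varrho>0$, $\Phi=0$ on $D_0$, and $\Phi=+\infty$ outside $D$. Then $\Phi$ is convex and lower semicontinuous. Its tangent plane at a state of positive density touches its graph at that state only.
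\end{Lemma}

\begin{proof}
Differentiating twice along a straight line in $\{\varrho>0\}$ gives
\[
\ddot\Phi=2\varrho A(\dot\vu)
+bp\Big[(\gamma-1)\big(\dot\varrho/\varrho\big)^2+\big(\dot\vartheta/\vartheta\big)^2\Big]>0.
\]
If $V\in D$, $W\in D_0$ and $0<\lambda<1$, then $\Phi(\lambda V+(1-\lambda)W)\leq\Phi(\lambda V)\leq\lambda\Phi(V)$, since $p$ increases with $S$ and is homogeneous of degree $\gamma$. So $\Phi$ is convex, and $\ddot\Phi>0$ gives the claim on tangent planes. Finally, $\Phi$ is continuous where $\varrho>0$, is minimal on $D_0$, and tends to $+\infty$ at each point outside $D$. Hence it is lower semicontinuous.
\end{proof}

In particular, $E$ vanishes at $U_\infty$ and is positive elsewhere. It has a minimum $c>0$ on the unit sphere around $U_\infty$, and by convexity $E(V)\geq c|V-U_\infty|$ outside that sphere. Since $\en=E+\ell$, there is a constant $C_0>1$ such that
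\begin{equation}\label{coer}
|V|+\en(V)\leq C_0\big(1+E(V)\big)\qquad\text{for all }V\in\R^{d+2}.
\end{equation}

\section{Convergence for the first approximation problem}

\subsection{Uniform bounds}\label{bounds}

By \eqref{aen} and \eqref{data} there is $M$ such that
\begin{equation}\label{M}
\int_{\R^d}E(U_n(t))\dx\leq M\qquad\text{for all $n$ and a.e.\ }t.
\end{equation}
By \eqref{coer}, $U_n$ and $\en(U_n)$ are bounded in $L^\infty(0,T;L^1(B))$ for each ball $B$. Applying \eqref{Y2} to $E$ on products of a time interval and a ball, we see that $U$ also satisfies \eqref{M}. In particular $U\in D$ a.e.

From \eqref{eos}, $\log\vartheta\leq\vartheta$ and \eqref{coer} we get, for every state $V$ with positive density,
\[
\varrho\log\varrho=c_v\varrho\log\vartheta-S\leq c_vp-S\leq C_0\big(1+E(V)\big).
\]
Thus $\varrho_n$ is equi-integrable on compact sets. So is $\vm_n$, because
$\big(\int_Z|\vm_n|\big)^2\leq2\int_Z\varrho_n\int_Z\en(U_n)$ for every measurable set $Z$. By \eqref{Y1}, $\vm_n\to\vm$ in $\mathcal{D}'(Q)$. Subtracting \eqref{mom} from \eqref{amom}, we obtain
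\begin{equation}\label{flux}
\int_Q\big(\F(U_n)-\F(U)\big):\nabla_x\vphi\to0
\qquad\text{for all }\vphi\in C_c^\infty(Q;\R^d).
\end{equation}

\subsection{Upper semicontinuity of the energy}

\begin{Prop}\label{key}
For every compact $K\subset Q$,
\[
\limsup_{n\to\infty}\int_K\en(U_n)\leq\int_K\en(U).
\]
\end{Prop}

\begin{proof}
Fix $\eps>0$ and put $\sigma=\eps/C_0<\eps$. Choose $w\in C_c^\infty(Q)$ with
\begin{equation}\label{w}
w\geq(1+c_v)\one_K,\qquad |x|\,|\nabla_xw|\leq\sigma\min\{\tfrac12,c_v\}.
\end{equation}
For instance, take $w=(1+c_v)\eta(t)\zeta(|x|^\delta)$ with small $\delta>0$. Here $\eta\in C_c^\infty(0,T)$ and $\zeta\in C_c^\infty(\R)$ are non-negative, $\eta=1$ on the time projection of $K$, and $\zeta=1$ on $[0,2]$. Indeed, $\zeta(|x|^\delta)=1$ for $|x|\leq2^{1/\delta}$, and $|x|\,|\nabla_xw|\leq C\delta\sup_r|r\zeta'(r)|$.

Let $\vphi=wx$ and $L=\operatorname{supp}w$. For $y\in L$ and $V\in D$ define
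\[
G(y,V)=\F(V):\nabla_x\vphi(y)-\one_K(y)\,\en(V)+\eps E(V),
\]
and put $G=+\infty$ for $V\notin D$. Since $\nabla_x\vphi=w\mathbb{I}+x\otimes\nabla_xw$, the function $G(y,\cdot)+\eps\ell$ has the form considered in Lemma \ref{convex}, with
\begin{align*}
A(\vm)&=\Big(w-\frac{\one_K}{2}+\frac\eps2\Big)|\vm|^2+(x\cdot\vm)(\nabla_xw\cdot\vm)
\geq\frac{\eps-\sigma}{2}|\vm|^2,\\
b&=d\,w-c_v\one_K+\eps c_v+x\cdot\nabla_xw\geq(\eps-\sigma)c_v.
\end{align*}
Both inequalities come from \eqref{w}. Hence $G$ is convex and lower semicontinuous in $V$. The same inequalities and \eqref{coer} give $G\geq\eps E-\sigma\en\geq-\eps$. We may therefore apply \eqref{Y2} on $L$. Using \eqref{flux}, \eqref{M} and $E(U)\geq0$, we find
\[
0\leq\liminf_{n\to\infty}\int_L\big(G(y,U_n)-G(y,U)\big)
\leq-\limsup_{n\to\infty}\int_K\big(\en(U_n)-\en(U)\big)+\eps MT.
\]
Now let $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

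Let $K\subset Q$ be compact. Proposition \ref{key} and \eqref{Y2} with $G=\en$ give
\begin{equation}\label{equal}
\int_K\en(U_n)\to\int_K\en(U),\qquad
\langle\nu_y;\en\rangle=\en(U(y))\quad\text{for a.e.\ }y\in K.
\end{equation}
Fix such a point $y$. If $\varrho(y)>0$, then $\en$ minus its tangent plane at $U(y)$ has $\nu_y$-mean zero and is positive away from $U(y)$. Hence $\nu_y=\delta_{U(y)}$. If $\varrho(y)=0$, then $\langle\nu_y;\en\rangle=0$, so $\nu_y$ is carried by the half-line $D_0$. By \eqref{vac} its barycenter is the endpoint of $D_0$, and again $\nu_y=\delta_{U(y)}$.

Now \eqref{Y1} with $g=\min\{1,|V-U(y)|\}$ shows that $U_n\to U$ in measure on $K$. As $K$ is arbitrary, a subsequence converges a.e.\ in $Q$. The equi-integrable sequences $\varrho_n$ and $\vm_n$ converge in $L^1(K)$ by Vitali's theorem. For the energy, write
\[
\int_K|\en(U_n)-\en(U)|=\int_K\big(\en(U_n)-\en(U)\big)+2\int_K\big(\en(U)-\en(U_n)\big)^+.
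\]
The first term on the right tends to zero by \eqref{equal}. The last integrand is at most $\en(U)$ and tends to zero in measure, since $\en$ is lower semicontinuous. So $\en(U_n)\to\en(U)$ in $L^1(K)$.

Finally, let $B$ be a ball. The $L^1(B)$ norms of $\varrho_n-\varrho$, $\vm_n-\vm$ and $\en(U_n)-\en(U)$ are uniformly bounded functions of $t$ that tend to zero in $L^1_{\loc}(0,T)$. They therefore tend to zero in $L^q(0,T)$ for all $q<\infty$. \qed

\section{Convergence for the second approximation problem}

\subsection{Uniform bounds}

For $s\geq s_0$ we have $1+|s|^\gamma\leq C\exp(s/c_v)$. Also
\[
|\vm|^{\frac{2\gamma}{\gamma+1}}
=\Big(\frac{|\vm|^2}{\varrho}\Big)^{\frac{\gamma}{\gamma+1}}(\varrho^\gamma)^{\frac1{\gamma+1}}
\leq\frac{|\vm|^2}{\varrho}+\varrho^\gamma.
\]
Hence \eqref{minp} implies
\begin{equation}\label{dom}
\varrho_n^\gamma+|S_n|^\gamma+|\vm_n|^{\frac{2\gamma}{\gamma+1}}\leq C\,\en(U_n)\qquad\text{a.e.\ in }Q.
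\end{equation}

\subsection{Proof of Theorem \ref{th2}}

The limit is prescribed, so it suffices to treat a subsequence that generates a Young measure. By \eqref{dom}, $U_n$ is equi-integrable on compact sets, and \eqref{Y1} identifies the barycenter with $U$. We have $U\in D$ a.e.\ by Section \ref{bounds}, and $S\geq s_0\varrho$ by \eqref{minp}. These two facts give \eqref{vac}.

Theorem \ref{th1} now shows that $U_n\to U$ locally in measure and that $\en(U_n)$ converges in $L^1_{\loc}(Q)$. The left side of \eqref{dom} is therefore equi-integrable on compact sets. By Vitali's theorem, $\varrho_n$ and $S_n$ converge in $L^\gamma_{\loc}(Q)$, and $\vm_n$ converges in $L^{2\gamma/(\gamma+1)}_{\loc}(Q)$. By \eqref{dom}, the corresponding norms on a ball are bounded uniformly in $t$, so the time exponent can be raised to any finite $q$ as before. The convergence of $E(U_n)=\en(U_n)-\ell(U_n)$ follows because $\ell$ is affine. \qed

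\appendix
\section{On the formulation of the theorems}

We justify Remark \ref{reading}. In both examples $U_\infty=(1,0,0)$.

\begin{Ex}\label{ex1}
Let $Z_n$ be subsets of the unit cube with $0<|Z_n|\to0$ that cover each of its points infinitely often. Put $U_n=(1,0,-|Z_n|^{-1}\one_{Z_n}(x))$. Then $\int E(U_n)\dx\leq1$, and the only consistency error is a pressure term of size $O(|Z_n|)$. The sequence solves the first approximation problem and generates $\delta_{U_\infty}$. Yet $S_n$ converges at no point of the cube, and it does not converge in $L^1_{\loc}$.
\end{Ex}

The next lemma is the usual derivation of the minimum principle, cf.\ \cite{T,BF}, with a cut-off in space.

\begin{Lemma}\label{minlem}
Assume \eqref{aen}, \eqref{renorm}, \eqref{data} and $s_{0,n}\geq s_0$. If $(k-s_n)^+\vm_n\in L^1(Q)$ for all $n$ and all $k<s_0$, then \eqref{minp} holds. This condition is met if each $s_n$ has some lower bound, which may depend on $n$.
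\end{Lemma}

\begin{proof}
In \eqref{renorm} take $\chi(s)=-(k-s)^+$ and $\psi=\eta(t)\zeta(|x|/R)$, with $\eta\in C_c^1([0,T))$ non-increasing and $\zeta$ as in Proposition \ref{key}. This gives
\[
\int_Q\varrho_n(k-s_n)^+|\eta'|\,\zeta(|x|/R)\leq\frac CR\int_Q(k-s_n)^+|\vm_n|.
\]
Letting $R\to\infty$ and then $k\uparrow s_0$ yields \eqref{minp}.

For the last claim, note that $1+|V|\leq CE(V)$ on any closed set that omits $U_\infty$. By \eqref{data}, the set $\{S\geq s_0\varrho\}$ must then contain $U_\infty$. So $\{S\leq k\varrho\}$ omits it, and $|\vm_n|\leq CE(U_n)$ wherever $s_n<k$.
\end{proof}

\begin{Ex}\label{ex2}
We let negative entropy arrive from infinity by repeated mixing. Take $d=2$ and $s_0=0$. (For $d=3$, use the same flow in the slab $0<x_3<1$ and $U_\infty$ elsewhere.) Put $a=1/\gamma$ and $\xi(x)=|x|^{2-a}/(2-a)$. A \emph{packet of size $\mu$} is a translate of the density $|x|^{-a}$ restricted to $\{\xi<\mu\}$ and to one coordinate quadrant. It carries a constant specific entropy, and its mass is $\pi\mu/2$.

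\emph{Merging two packets.} Consider, in vacuum, two packets of size $\mu$ with vertex $0$, in different quadrants, with entropies $\bar s$ and $0$. Let $\tau>0$ and $c=\mu/\tau$. For $0<t<\tau$ keep them on $\{\xi<\mu-ct\}$, with $\vm=-cx/|x|^2$. In a third quadrant put a packet of size $2ct$ and entropy $\bar s/2$, with $\vm=2cx/|x|^2$. The curved boundaries move with the fluid, while $x/|x|^2$ is tangent to the axes and divergence free away from $0$. Hence
\[
\partial_t(\varrho\chi(s))+\Div(\chi(s)\vm)
=\frac{\pi c}{2}\big(2\chi(\bar s/2)-\chi(\bar s)-\chi(0)\big)\delta_{x=0}.
\]
The right side vanishes for $\chi=1$ and is non-negative for concave $\chi$.

\emph{The flow $U_n$.} Fix a large $n$. For each $j>n$, place at time $0$ a resting packet of size $2^{-j}$ and entropy $0$ in an upper quadrant at $z_j=(j-n-1,0)$. Let $I_j=(T/(j+1),T/j)$. In the first half of $I_j$, a packet of size $2^{-j}$ and entropy $-2^j/n$ moves with constant velocity from $z_{j+1}$ to $z_j$. It occupies the lower left or lower right quadrant according to the parity of $j$. In the second half of $I_j$ it merges with the resting packet at $z_j$, into the other lower quadrant. This produces exactly the moving packet needed for $I_{j-1}$. After time $T/(n+1)$ the last packet rests at the origin.

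A packet of size $2^{-j}$ has radius $O(2^{-j/2})$. So all packets stay in a time-independent set $\Omega_n$ of area $O(2^{-n/2})$. Put vacuum in the rest of $\Omega_n$, and $U_n=U_\infty$ outside $\Omega_n$. A bounded set meets only finitely many of the moves. Therefore the continuity equation and \eqref{renorm} hold exactly, with $s_{0,n}=0$.

\emph{Consistency.} The kinetic energy during $I_j$ is $O(j^42^{-j})$. In a packet with vertex $z$ we have $p\leq\varrho^\gamma=|x-z|^{-1}$. Moreover $\|S_n(t)\|_{L^1}=\pi/(2n)$ for $t>0$. Thus $U_n-U_\infty$, $\F(U_n)-\F(U_\infty)$ and $E(U_n)$ tend to zero in $L^1(\R^2)$, uniformly in $t\in[0,T)$. This gives \eqref{amom}, \eqref{aen} and \eqref{data}, and the limit is the constant solution $U_\infty$. However, for $t>T/2$ H\"older's inequality yields
\[
\|S_n(t)\|_{L^\gamma(\{|x|<1\})}\geq\frac{\pi}{2n}\,|\Omega_n|^{\frac1\gamma-1}\to\infty.
\]
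\end{Ex}

\end{document}
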